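# Tricolor Percolation in Hyperbolic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each cell of a tessellation of three-dimensional space one of three colors, independently, with probabilities $p_0,p_1,p_2$. The edges along which all three colors meet form disjoint loops and bi-infinite paths. Sheffield and Yadin asked whether the uniform coloring of the Euclidean tessellation by truncated octahedra has an infinite path, and whether it has infinitely many. We answer both questions affirmatively with $\mathbb R^3$ replaced by hyperbolic space $\mathbb H^3$, for every periodic simple tessellation and for the Poisson–Voronoi tessellation of every intensity. The conclusion holds for all $p$ in a neighborhood of $(1/3,1/3,1/3)$. It also holds for dependent colorings that are factors of i.i.d. and symmetric in law. The Euclidean problem is not settled here.

*2020 Mathematics Subject Classification.* Primary 60K35. Secondary 82B43, 60D05, 37A20.

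*Key words and phrases.* Tricolor percolation, vortex lines, Voronoi tessellation, mass transport, cocycle, nonamenable.

## 1. Introduction

This paper concerns the random curves along which three colors meet in a random coloring of space. We show that in $\mathbb H^3$ some of these curves must be infinite when the colors are nearly equally likely. For background on percolation in nonamenable settings, see [LP16].

**Tricolor paths.** A **tessellation** is a locally finite face-to-face tiling by compact convex polyhedra, called **cells**. It is **simple** if each edge belongs to exactly three cells and each vertex to exactly four. Color the cells by elements of $\mathbb Z/3$, and call an edge **tricolor** if its three cells have distinct colors. A vertex meets two tricolor edges if all three colors occur around it, and none otherwise. The tricolor edges therefore form disjoint loops and bi-infinite paths, which we call **tricolor paths**. In the **Bernoulli($p$) coloring**, where $p=(p_0,p_1,p_2)$, each cell receives color $k$ with probability $p_k$, independently.

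If the colors are regarded as three points of a circle, then tricolor paths are the vortex lines of a random phase. A model of this kind was introduced by Vachaspati and Vilenkin [VV84] to describe cosmic strings. Simulations in $\mathbb R^3$ indicate that infinite paths are present for the uniform coloring; see [VV84], [BDS92] and [NC12].

The mathematical study of the model is due to Sheffield and Yadin [SY14], who worked with the tessellation of $\mathbb R^3$ by truncated octahedra. They proved that for each $p$, either the length of the path through a given edge has an exponential tail, or paths of diameter at least $n$ meet a box of side $n$ with probability bounded below. They showed that both cases occur. They asked whether there is an infinite path at $p=(1/3,1/3,1/3)$, and whether there are infinitely many. The usual tools do not apply, since the event in question is not monotone and the paths never branch. We know of no earlier proof that infinite tricolor paths exist in any periodic or Poisson–Voronoi tessellation.

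**Tricolor paths in $\mathbb H^3$.** Call a tessellation of $\mathbb H^3$ **periodic** if it is preserved by a discrete cocompact group of isometries. One simple periodic tessellation is the tiling by truncated icosahedra with four cells at each vertex, a hyperbolic counterpart of the tiling in [SY14]. The Voronoi tessellation of a homogeneous Poisson process in $\mathbb H^3$ is a.s. simple; see [Iso00] for this model.

**Theorem 1.1.** *Let $T$ be a simple periodic tessellation of $\mathbb H^3$, or the Poisson–Voronoi tessellation of $\mathbb H^3$ with any intensity $\lambda>0$. There is a $\delta>0$ such that, whenever $\max_k|p_k-1/3|<\delta$, the Bernoulli($p$) coloring of $T$ a.s. has infinitely many infinite tricolor paths.*

The cells may be arbitrarily small compared with the radius of curvature, so the theorem does not depend on a resemblance to a tree.

Some restriction on $p$ is necessary. The cells of color $k$ along a tricolor path form a connected set. Hence all paths are finite when some $p_k$ is below the site percolation threshold of the adjacency graph of the cells, which is positive for periodic $T$. For such $T$, then, the theorem establishes a phase transition.

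When the symmetry between the colors is exact, independence is not needed. Factors of i.i.d. are defined in Section 2.

**Theorem 1.2.** *Let $T$ be as in Theorem 1.1, and let $c$ be a random coloring of $T$ such that $(T,c)$ is a factor of i.i.d. If $(T,c+1)$ has the same law as $(T,c)$, then a.s. there are infinitely many infinite tricolor paths.*

The planar counterpart of Theorem 1.1 is due to Benjamini and Schramm [BS01]. They showed that in two-color Voronoi percolation in $\mathbb H^2$, both colors have unbounded clusters when the colors are nearly equally likely. We use their technique of comparing the area spanned by finite curves with the boundary data of those curves, by mass transport in the continuum. In three dimensions a loop encloses no region, and a different obstruction is needed.

The obstruction is a volume, defined modulo one. Suppose that all tricolor paths are loops. The interface between two of the colors is a surface bounded by these loops, and we close it up by attaching a cone to each loop. The resulting surface bounds an integer-valued height function. We show that this function has a mean, well defined in $\mathbb R/\mathbb Z$. Permuting the colors cyclically moves the surface across the cells of one color, and so shifts the mean by $1/3$. This is incompatible with symmetry, and also with approximate symmetry.

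Section 3 treats the cones and Section 4 the height function. The theorems are proved in Section 5, and Section 6 lists some questions that remain.

## 2. Notation and Preliminaries

Throughout, $\Gamma$ is a torsion-free, discrete, cocompact group of orientation-preserving isometries of $\mathbb H^3$. When $T$ is periodic we choose $\Gamma$ to preserve $T$, as Selberg's lemma permits. In the Poisson–Voronoi case any such group will do. Fix

- a finite symmetric generating set $S$ of $\Gamma$;
- a bounded Borel fundamental domain $D$;
- an open ball $B$ containing $D$ and $sD$ for all $s\in S$.

The letter $K$ denotes constants that depend only on these choices. We write $\operatorname{av}_A g$ for the average of a function $g$ over a set $A$.

We need two known properties of the Cayley graph of $\Gamma$. First, it is nonamenable, so simple random walk on it has spectral radius $r<1$ [Kes59]. Second, every harmonic function $u$ on it with
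$$\sum_{\gamma\in\Gamma}\sum_{s\in S}|u(\gamma s)-u(\gamma)|^2<\infty$$
is constant. This is the vanishing of the first $\ell^2$-Betti number of $\Gamma$; see [Dod79], [BV97] and [LP16, Chapter 9].

Let $\Gamma$ act by shifts on $\mathbb R^\Gamma$, equipped with the product of standard Gaussian measures. A probability space $\Omega$ with a $\Gamma$-action is a **factor of i.i.d.** if it is the image of $\mathbb R^\Gamma$ under an equivariant measurable map. Both kinds of tessellation in Theorem 1.1, with i.i.d. labels on their cells, are factors of i.i.d. Indeed, each is determined by i.i.d. data attached to the sets $\gamma D$.

For a function $\varphi$ on $\Omega$, put $(\gamma\varphi)(\omega)=\varphi(\gamma^{-1}\omega)$ and $P\varphi=|S|^{-1}\sum_{s\in S}s\varphi$. The **Hermite monomials**, that is, the finite products of normalized Hermite polynomials in distinct coordinates, form an orthonormal basis of $L^2(\mathbb R^\Gamma)$. Since $\Gamma$ is torsion-free, it permutes the nonconstant monomials freely. So the functions of mean zero form a direct sum of copies of $\ell^2(\Gamma)$. It follows that every factor of i.i.d. is mixing and satisfies
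$$\|P\varphi\|_2\le r\|\varphi\|_2\qquad\text{whenever }\mathbf E\varphi=0. \tag{2.1}$$

A random object $X$ in $\mathbb H^3$ is **equivariant** if $X_{\gamma\omega}=\gamma X_\omega$. The **density** of an equivariant random measure $\mu$ is
$$\operatorname{dens}\mu=\mathbf E\mu(D)/\operatorname{vol}(D).$$
The density of an equivariant random function $g$ is $\mathbf E\operatorname{av}_Dg$. Note that $\mathbf E\mu(B)\le K\operatorname{dens}\mu$ when $\mu\ge0$.

The next lemma is a form of the Mass Transport Principle; see [Häg97], [BLPS99] and, for the continuum, [BS01].

**Lemma 2.1.** *If $\mu$ is an equivariant nonnegative random measure on $\mathbb H^3\times\mathbb H^3$, then $\mathbf E\mu(D\times\mathbb H^3)=\mathbf E\mu(\mathbb H^3\times D)$.*

*Proof.* Sum the identity $\mathbf E\mu(D\times\gamma D)=\mathbf E\mu(\gamma^{-1}D\times D)$ over $\gamma\in\Gamma$. ∎

**Lemma 2.2.** *Let $T$ be as in Theorem 1.1. The number of vertices, the total length of the edges and the total area of the faces of $T$ inside a given ball have finite moments of all orders.*

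*Proof.* Each vertex, edge or face is an intersection of at most four cells, and its length or area inside the ball is bounded. So it suffices to bound the moments of the number of cells that meet the ball. Only the Poisson case needs an argument.

Let the ball have center $o$ and radius $t$, and let $\ell$ be the distance from $o$ to the nearest Poisson point. Every cell meeting the ball has its nucleus within distance $\ell+2t$ of $o$. The variable $V=\lambda\operatorname{vol}B(o,\ell)$ is exponential. Given $\ell$, the number of further points within distance $\ell+2t$ of $o$ is Poisson, with mean at most $1+V$ times a constant depending on $\lambda$ and $t$. ∎

By a **chain** we mean a locally rectifiable current with integer multiplicities, and $\|X\|$ denotes the mass measure of a chain $X$. Let $[z_0,\dots,z_k]$ be the oriented geodesic simplex with the given vertices, which is zero if degenerate. The usual boundary formula holds, since these simplices are affine in the Klein model. A series of simplices whose masses are locally summable is a chain. Such a series may be rearranged freely, and its boundary may be computed term by term.

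We identify $3$-chains with locally integrable integer-valued functions. Two standard facts will be used.

(a) A $2$-chain $Z$ with $\partial Z=0$ equals $\partial g$ for some $3$-chain $g$, which is unique up to an additive integer [Fed69, 4.5.17].

(b) The Poincaré inequality holds [EG92, Chapter 5]:
$$\int_B|g-\operatorname{av}_Dg|\le K\,\|\partial g\|(B). \tag{2.2}$$

## 3. Spanning the Loops

Let $T$ be as in Theorem 1.1, and let $c$ be an equivariant coloring of $T$. Write $R_k(c)$ for the indicator function of the union of the cells of color $k$. Let $\Sigma_k(c)$ be the sum of the faces that separate a cell of color $k$ from a cell of color $k+1$, each oriented as part of the boundary of the former. Then
$$\partial R_k(c)=\Sigma_k(c)-\Sigma_{k-1}(c),\qquad \Sigma_k(c+1)=\Sigma_{k-1}(c). \tag{3.1}$$
Hence $J(c):=\partial\Sigma_k(c)$ does not depend on $k$, and $J(c+1)=J(c)$.

A tricolor edge lies on exactly one face of $\Sigma_0(c)$, so its coefficient in $J(c)$ is $\pm1$. At any other edge, some $\Sigma_k(c)$ has no face, so the coefficient is $0$. Thus $J(c)$ is the sum of the tricolor edges, suitably oriented. Since $\partial J(c)=0$, this orients each tricolor path consistently.

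We shall repeatedly use the fact that geodesic triangles in $\mathbb H^3$ have area at most $\pi$, and geodesic tetrahedra have volume at most $\pi$, however far apart their vertices are.

**Lemma 3.1.** *Suppose that geodesic triangles are assigned equivariantly to the vertices of $T$, and that the number of assigned triangles has density $\iota$. Then the sum of the area measures of these triangles has density at most $\pi\iota$. The same holds for tetrahedra and volume.*

*Proof.* Let each vertex send to a set $A$ the total area, or volume, that its simplices have in $A$. Apply Lemma 2.1. ∎

Now suppose that a.s. all tricolor paths of $c$ are finite. The **apex** of a loop is the center of the smallest ball containing it. For a tricolor edge $e$, let $a(e)$ be the apex of the loop through $e$. Define
$$C(c)=\sum_{e=[u,v]}[a(e),u,v],$$
where the sum is over the oriented tricolor edges. By Lemmas 2.2 and 3.1, this is a.s. a chain. The triangles over one loop have that loop as their total boundary, so $\partial C(c)=J(c)$. Also $C(c+1)=C(c)$.

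Lemma 3.1 bounds the first moment of the mass of $C(c)$. We need slightly more, although nothing is known about the lengths of the loops.

**Lemma 3.2.** *If a.s. all tricolor paths are finite, then $\|C(c)\|(B)\in L^{6/5}$.*

*Proof.* Parametrize the cone over a loop with apex $a$ by pairs $(y,t)$. Here $y$ runs along the loop by arclength, and $(y,t)$ is the point of the segment $[y,a]$ at distance $t$ from $y$. Put $d=\operatorname{dist}(y,a)$. In polar coordinates about $a$, the area element is at most
$$\frac{\sinh(d-t)}{\sinh d}\,dt\,dy\le e^{-t}\,dt\,dy.$$

Let $X_n$ be the area inside $B$, counted with multiplicity, of the parts of the cones with $n\le t<n+1$. Then $\|C(c)\|(B)\le\sum_{n\ge0}X_n$. Let $L(A)$ be the total length of the edges of $T$ in $A$.

Let each point $y$ of a loop send mass to the points $(y,t)$ with $n\le t<n+1$, according to the area element. The mass sent per unit length is at most $e^{-n}$. By Lemma 2.1,
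$$\|X_n\|_1\le Ke^{-n}\,\|L(D)\|_1.$$

On the other hand, only points $y$ within distance $n+1$ of $B$ contribute to $X_n$, and each contributes at most $e^{-n}$ per unit length. These points lie in at most $Ke^{2n}$ translates of $D$. Therefore
$$\|X_n\|_2\le Ke^{n}\,\|L(D)\|_2.$$

Hölder's inequality now gives
$$\|X_n\|_{6/5}\le\|X_n\|_1^{2/3}\|X_n\|_2^{1/3}\le Ke^{-n/3}\|L(D)\|_2,$$
and this is summable by Lemma 2.2. ∎

## 4. Height Functions

In this section $\Omega$ is any factor of i.i.d. A **cocycle** is a family of functions $b(\gamma)$ on $\Omega$ with $b(\gamma\gamma')=b(\gamma)+\gamma b(\gamma')$.

The triviality of cocycles over i.i.d. shifts, and its connection with the first $\ell^2$-Betti number, are studied in [Pop07] and [PS12]. We need only cocycles with a moment of order greater than one. For these, the standard passage to a harmonic cocycle (compare [BV97]) can be combined with hypercontractivity.

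**Lemma 4.1.** *Let $b$ be a cocycle with values in $L^{6/5}(\Omega)$. Then there is an $f\in L^{6/5}(\Omega)$ such that*
$$b(\gamma)=\mathbf Eb(\gamma)+\gamma f-f\qquad\text{for all }\gamma\in\Gamma.$$

*Proof.* The map $\gamma\mapsto\mathbf Eb(\gamma)$ is a homomorphism. After subtracting it, we may assume that every $b(\gamma)$ has mean zero.

The operator $\varphi\mapsto P^n(\varphi-\mathbf E\varphi)$ has norm at most $2$ on $L^1$, and at most $r^n$ on $L^2$ by (2.1). By interpolation, its norm on $L^{6/5}$ is at most $2r^{n/3}$. So we may define
$$f=-\sum_{n\ge0}P^n\bar b,\qquad\text{where }\bar b=\frac1{|S|}\sum_{s\in S}b(s).$$
Then $Pf-f=\bar b$. The cocycle $b'(\gamma)=b(\gamma)-(\gamma f-f)$ therefore satisfies $\sum_sb'(s)=0$. We show that $b'=0$.

Regard $b'$ as defined on $\mathbb R^\Gamma$. Let $h$ be a Hermite monomial of degree $k\ge1$, and put $u(\gamma)=\mathbf E[b'(\gamma)h]$. The cocycle identity gives
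$$u(\gamma s)-u(\gamma)=\mathbf E\big[b'(s)\,\gamma^{-1}h\big].$$
Summing over $s$ shows that $u$ is harmonic.

Let $O$ be the Ornstein–Uhlenbeck operator that multiplies monomials of degree $k$ by $5^{-k/2}$. Nelson's theorem [Nel73] says that $O$ maps $L^{6/5}$ boundedly into $L^2$. The functions $\gamma^{-1}h$ are orthonormal, so Bessel's inequality gives
$$\sum_\gamma|u(\gamma s)-u(\gamma)|^2=5^{k}\sum_\gamma\big|\mathbf E[Ob'(s)\,\gamma^{-1}h]\big|^2\le5^k\|Ob'(s)\|_2^2<\infty .$$
Hence $u$ is constant, and it vanishes at the identity. Thus $b'(\gamma)$ has mean zero and annihilates every nonconstant Hermite monomial. Polynomials are dense in $L^6(\mathbb R^\Gamma)$, so $b'(\gamma)=0$. ∎

**Proposition 4.2.** *Let $Z$ be an equivariant random $2$-chain with $\partial Z=0$ and $\|Z\|(B)\in L^{6/5}$. Then there are a random integer-valued function $N$ on $\mathbb H^3$ and constants $m(\gamma)$ such that*
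$$\partial N=Z,\qquad \mathbf E\int_D|N|<\infty,\qquad N_\omega(\gamma y)=N_{\gamma^{-1}\omega}(y)+m(\gamma). \tag{4.1}$$

*Proof.* Let $\tilde N_\omega$ be the unique real function with $\partial\tilde N_\omega=Z_\omega$ and $\operatorname{av}_D\tilde N_\omega=0$. By fact (a), its values lie in a single coset of $\mathbb Z$.

Since $Z$ is equivariant, $\tilde N_\omega(\gamma y)-\tilde N_{\gamma^{-1}\omega}(y)$ does not depend on $y$. Averaging over $y\in D$ shows that
$$\tilde N_\omega(\gamma y)=\tilde N_{\gamma^{-1}\omega}(y)+b(\gamma)(\omega),\qquad\text{where } b(\gamma)=\operatorname{av}_{\gamma D}\tilde N.$$
It follows that $b$ is a cocycle. By (2.2), $b(s)\in L^{6/5}$ for $s\in S$, and hence $b(\gamma)\in L^{6/5}$ for all $\gamma$.

Take $f$ from Lemma 4.1, and put $m(\gamma)=\mathbf Eb(\gamma)$ and $N=\tilde N+f$. Then (4.1) holds, the integrability being a consequence of (2.2).

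The values of $N_\omega$ lie in a coset $\xi(\omega)+\mathbb Z$, and $\xi=\gamma\xi+m(\gamma)$ modulo $1$. So $e^{2\pi i\xi}$ is an eigenfunction for $\Gamma$. The action is mixing, so $\xi$ is a.s. constant. Subtracting this constant makes $N$ integer-valued and preserves (4.1). ∎

The next lemma says that an integer-valued function with little boundary has a nearly integral mean.

**Lemma 4.3.** *Let $g$ be an equivariant random integer-valued function with $\mathbf E\int_D|g|<\infty$. Then*
$$\operatorname{dist}(\operatorname{dens}g,\ \mathbb Z)\le K\operatorname{dens}\|\partial g\|.$$

*Proof.* Put $h=\operatorname{av}_Dg$, so that $sh=\operatorname{av}_{sD}g$ and $\mathbf Eh=\operatorname{dens}g$. By (2.2),
$$\mathbf E\operatorname{av}_D|g-h|+\sum_{s\in S}\mathbf E|sh-h|\le K\operatorname{dens}\|\partial g\|. \tag{4.2}$$

Applied to the indicator of an event $A$, inequality (2.1) gives
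$$\mathbf P(A)\big(1-\mathbf P(A)\big)\le K\sum_{s\in S}\mathbf P(A\,\triangle\, sA).$$
Take $A=\{h>t\}$ and integrate over $t\in\mathbb R$. If $h'$ is an independent copy of $h$, we obtain
$$\mathbf E|h-\mathbf Eh|\le\mathbf E|h-h'|\le K\sum_{s\in S}\mathbf E|sh-h|.$$
Together with (4.2), this yields
$$\mathbf E\operatorname{av}_D|g-\mathbf Eh|\le K\operatorname{dens}\|\partial g\|.$$
The left side is at least $\operatorname{dist}(\mathbf Eh,\mathbb Z)$, because $g$ takes integer values. ∎

## 5. Existence of Infinite Paths

Both theorems come from one inequality. Let $\Omega$ be a factor of i.i.d. that carries an equivariant tessellation $T$ as in Theorem 1.1, together with an equivariant coloring $c$. Let $\sigma:\Omega\to\Omega$ be a measure-preserving map that commutes with $\Gamma$ and satisfies $\sigma^3=\mathrm{id}$ and $T_{\sigma\omega}=T_\omega$. For $j\in\mathbb Z/3$, define a coloring of $T$ by
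$$c_j(\omega)=c(\sigma^j\omega)-j.$$

Call a cell **stable** if $c_0$, $c_1$ and $c_2$ agree on it. Call a face, edge or vertex stable if all the cells containing it are stable. Put
$$\eta=\operatorname{dens}(\text{number of unstable vertices})+\operatorname{dens}(\text{area of unstable faces}).$$
Thus $\eta$ measures how far $\sigma$ is from permuting the colors cyclically. Let $\rho=\operatorname{dens}R_1(c)$ be the volume fraction of color $1$.

**Proposition 5.1.** *If a.s. all tricolor paths of $c$ are finite, then $\operatorname{dist}(\rho,\mathbb Z)\le K\eta$.*

It is important that $K$ does not depend on the sizes of the loops. This comes from the bound on the volumes of geodesic simplices, used together with the cocycle identity for volume as in [Gro82].

*Proof.* The oriented tricolor paths of $c_j(\omega)$ are those of $c(\sigma^j\omega)$, so they are a.s. finite. Let $E_j$ be the set of oriented tricolor edges of $c_j$. For $e\in E_j$, let $a_j=a_j(e)$ be the apex of the loop of $c_j$ through $e$. Write $C_j=C(c_j)$.

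Let $E_*$ be the set of stable edges in $E_0$. It is contained in each $E_j$, with the same orientations. We shall use the following observation twice.

> $(*)$ At a stable vertex, either $E_*$ has no edge, or it has one entering edge and one leaving edge, and these two have the same apexes $a_0,a_1,a_2$. At an unstable vertex, $E_*$ has at most two edges.

Define the $3$-chains
$$A_j=\sum_{e=[u,v]\in E_*}[a_j,a_{j+1},u,v],\qquad j\in\mathbb Z/3.$$
Every series of simplices in this proof has a bounded number of terms for each vertex of $T$. By Lemmas 2.2 and 3.1, the masses of the terms have finite density. In particular, $\mathbf E\int_D|A_j|<\infty$, and all the rearrangements below are legitimate.

*Step 1: the density of $A_0$ is small.* We have $c_j(\sigma\omega)=c_{j+1}(\omega)+1$. So replacing $\omega$ by $\sigma\omega$ preserves $E_*$ and replaces $a_j$ by $a_{j+1}$. Hence $A_j(\omega)=A_0(\sigma^j\omega)$, and the three chains $A_j$ have equal densities.

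The $4$-simplex $[a_0,a_1,a_2,u,v]$ is degenerate, so its boundary vanishes. That is,
$$[a_0,a_1,u,v]+[a_1,a_2,u,v]+[a_2,a_0,u,v]=[a_0,a_1,a_2,v]-[a_0,a_1,a_2,u].$$
Sum this over $E_*$. By $(*)$, the terms on the right cancel at every stable vertex, and at most two tetrahedra remain for each unstable vertex. Lemma 3.1 gives
$$3\,|\operatorname{dens}A_0|=|\operatorname{dens}(A_0+A_1+A_2)|\le2\pi\eta. \tag{5.1}$$

*Step 2: comparison of the cones.* For each edge of $E_*$ we have
$$\partial[a_0,a_1,u,v]=[a_1,u,v]-[a_0,u,v]+[a_0,a_1,v]-[a_0,a_1,u].$$
Summing over $E_*$, we may write
$$C_1-C_0=\partial A_0+W_1,$$
where $W_1$ is a signed sum of triangles of two kinds.

The first kind are the cones over the edges of $E_0\setminus E_*$ and $E_1\setminus E_*$. Assign each of them to the initial vertex of its edge, which is unstable. The second kind are the triangles $[a_0,a_1,v]$ and $[a_0,a_1,u]$. By $(*)$, these cancel at stable vertices. Altogether there are at most four triangles for each unstable vertex, so Lemma 3.1 gives $\operatorname{dens}\|W_1\|\le4\pi\eta$.

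The chain $W_2=\Sigma_0(c_0)-\Sigma_0(c_1)$ is carried by the unstable faces, with multiplicity at most $2$. Therefore $W=W_1+W_2$ satisfies
$$\operatorname{dens}\|W\|\le(4\pi+2)\eta. \tag{5.2}$$

*Step 3: comparison of the heights.* Let
$$Z=\Sigma_0(c)-C(c).$$
Then $\partial Z=J(c)-J(c)=0$. By Lemmas 2.2 and 3.2, $\|Z\|(B)\in L^{6/5}$. Let $N$ be given by Proposition 4.2.

Since $c(\sigma\omega)=c_1(\omega)+1$, the second identity in (3.1) shows that $Z_{\sigma\omega}=\Sigma_{-1}(c_1)-C_1$. The first identity in (3.1) and Step 2 now give
$$Z_\omega-Z_{\sigma\omega}=\Sigma_0(c_0)-\Sigma_{-1}(c_1)+C_1-C_0=\partial R_0(c_1)+\partial A_0+W.$$
Consequently, the integer-valued function
$$g_\omega=N_\omega-N_{\sigma\omega}-R_0(c_1)-A_0$$
satisfies $\partial g=W$. It is equivariant, because $\sigma$ commutes with $\Gamma$ and the constants $m(\gamma)$ of (4.1) cancel. Also $\mathbf E\int_D|g|<\infty$.

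Since $\sigma$ preserves the measure, $N_\omega-N_{\sigma\omega}$ has density zero. For the same reason, $R_0(c_1)=R_1(c(\sigma\omega))$ has density $\rho$. So
$$\operatorname{dens}g=-\rho-\operatorname{dens}A_0.$$
By Lemma 4.3 and (5.2), this number is within $K\eta$ of an integer. The proposition follows from (5.1). ∎

To pass from one infinite path to infinitely many, we use an argument from [BLPS99].

**Lemma 5.2.** *Let $(T,c)$ be a factor of i.i.d., with $T$ as in Theorem 1.1. Then either a.s. all tricolor paths are finite, or a.s. infinitely many of them are infinite.*

*Proof.* By ergodicity, the number of infinite paths is a.s. constant. Suppose that it is finite and positive, and choose one of the infinite paths uniformly at random. Delete each of its edges independently with probability $t>0$. This breaks the path into finite arcs.

Fix $o\in D$. Assign to each $\gamma\in\Gamma$ the vertex of the path nearest to $\gamma o$, breaking ties uniformly and independently. By Lemma 2.1, a.s. each vertex is assigned to only finitely many $\gamma$. Write $\gamma\sim\gamma'$ if the two assigned vertices lie on the same arc. This defines a $\Gamma$-invariant random partition of $\Gamma$ into finite classes. For each $s\in S$, we have $\mathbf P[1\not\sim s]\to0$ as $t\to0$.

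Let $Q$ be the class of the identity, and let $\partial Q$ be its edge boundary in the Cayley graph. Let each $\gamma$ spread the mass $|\{s\in S:\gamma\not\sim\gamma s\}|$ evenly over its class. By mass transport,
$$\sum_{s\in S}\mathbf P[1\not\sim s]=\mathbf E\big[\,|\partial Q|/|Q|\,\big].$$
Nonamenability bounds the right side away from zero, uniformly in $t$. This is a contradiction. ∎

**Proof of Theorem 1.2.** Let $\Omega$ be the space of colored tessellations with the given law, and let $\sigma$ add $1$ to every color. Then $c_0=c_1=c_2$, so $\eta=0$. By symmetry, $\rho=1/3$. Proposition 5.1 shows that the tricolor paths cannot all be finite a.s., and Lemma 5.2 completes the proof. ∎

**Proof of Theorem 1.1.** Given $T$, attach independent uniform labels $U\in\mathbb R/\mathbb Z$ to its cells. Let $\Omega$ be the resulting space of labeled tessellations, and let $\sigma$ add $1/3$ to every label.

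Let $\chi_p$ take the values $0$, $1$ and $2$ on the intervals $[0,p_0)$, $[p_0,p_0+p_1)$ and $[p_0+p_1,1)$, respectively. Giving each cell the color $\chi_p(U)$ produces the Bernoulli($p$) coloring, and $\rho=p_1$.

Put $\epsilon=\max_k|p_k-1/3|$, and let $\chi_*$ be the function $\chi_p$ for $p=(1/3,1/3,1/3)$. The functions $\chi_p$ and $\chi_*$ differ on a set of measure at most $2\epsilon$, and $\chi_*(U+1/3)=\chi_*(U)+1$. So a cell is stable unless one of $U$, $U+1/3$ and $U+2/3$ falls in that set. Given $T$, each cell is therefore unstable with probability at most $6\epsilon$.

Let $\nu$ be the density of the vertices of $T$ plus the density of the area of its faces. This is finite by Lemma 2.2. A vertex lies in four cells and a face in two, so $\eta\le24\,\epsilon\nu$.

With $K$ the constant of Proposition 5.1, set
$$\delta=\min\Big\{\frac16,\ \frac1{144K\nu}\Big\}.$$
If $\epsilon<\delta$, then $\operatorname{dist}(\rho,\mathbb Z)>1/6>K\eta$. By Proposition 5.1, an infinite tricolor path exists with positive probability. By Lemma 5.2, a.s. there are infinitely many. ∎

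## 6. Open Problems

The original question of [SY14] remains.

**Question 6.1.** Does the uniform coloring of the tessellation of $\mathbb R^3$ by truncated octahedra have an infinite tricolor path?

Our argument does not reach this case. In $\mathbb R^3$ the cones over finite loops need not have locally finite area, so Lemma 3.1 has no counterpart. The Poisson–Voronoi tessellation of $\mathbb H^3$ looks Euclidean on the scale of its cells as $\lambda\to\infty$, but we have no lower bound on the fraction of edges in infinite paths that is uniform in $\lambda$.

**Question 6.2.** Which $p$ give infinite tricolor paths in $\mathbb H^3$? For the Poisson–Voronoi tessellation, does every $p$ with positive entries do so when $\lambda$ is small enough?

In a simple tessellation of $\mathbb H^d$ colored with $d$ colors, the edges at which all the colors meet again form disjoint paths. When $d>3$, the surface obtained by coning off the loops has codimension greater than one, so it defines no height function.

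**Question 6.3.** For $d>3$, does the uniform $d$-coloring of a simple periodic tessellation of $\mathbb H^d$ have an infinite path along which all $d$ colors meet?
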